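\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\tu}{\widetilde u}
\newcommand{\Sp}{|{\mathbb S}_{N-1}|}

\title[The asymptotically critical H\'enon problem]{The symmetry breaking threshold for the asymptotically critical H\'enon problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive solutions of the H\'enon problem in the unit ball of $\R^N$, $N\ge3$. When $p$ is close to the Sobolev exponent $p^*$ we prove, for every $\al\ge0$, that the ground state is unique up to rotations, and that it is radial precisely as long as the radial solution has Morse index one. The threshold is computed to leading order. Next we count all positive solutions in a region $\al\le c\,(p^*-p)$, $1<p<p^*$: up to rotations there is exactly one or there are exactly two, according to the Morse index of the radial solution. In particular, for small $\al$ and every subcritical exponent, uniqueness holds if and only if that index is one.
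\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the H\'enon problem
\begin{equation}\label{H}
\begin{cases}
-\Delta u=|x|^\al u^p,\quad u>0 & \text{in } B,\\
u=0 & \text{on }\partial B,
\end{cases}
\end{equation}
where $B$ is the unit ball of $\R^N$, $N\ge3$, $\al\ge0$ and $1<p<p^*=\frac{N+2}{N-2}$.

For all these parameters there is exactly one radial solution $u_\rad$, see \cite{Ni,NN}, and for $\al=0$ there is no other solution \cite{GNN}. A \emph{ground state} is a solution which minimizes
\[
\mathcal R(u)=\int_B|\nabla u|^2\Big/\Big(\int_B|x|^\al|u|^{p+1}\Big)^{\frac2{p+1}}
\]
in $H^1_0(B)$; the function $u_\rad$ minimizes $\mathcal R$ among radial functions. Smets, Su and Willem \cite{SSW} proved that ground states are nonradial for large $\al$, and gave asymptotic estimates of the transition for $p$ near $1$ and near $p^*$. Nonradial ground states concentrate at the boundary as $p\to p^*$ \cite{CP} or as $\al\to\infty$ \cite{BW}. For fixed $\al>0$ and $p$ near $p^*$ there are also solutions with many peaks \cite{PS}.

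The usual way of detecting symmetry breaking is the Morse index $m(u)$, the number of negative Dirichlet eigenvalues of $L_u=-\Delta-p|x|^\al u^{p-1}$. Ground states have index one, so they are nonradial if $m(u_\rad)>1$. Index computations lead to the bifurcation results of \cite{AG,A2}, to the nonradial least energy nodal solutions found in \cite{A1} for $p$ near $1$, and to the explicit conditions of \cite{Du}. But the criterion works in one direction only, and two questions remain.
\begin{itemize}
\item Does $m(u_\rad)=1$ force the ground state, or even every solution, to be radial?
\item Is a nonradial ground state unique up to rotations?
\end{itemize}
For the Caffarelli--Kohn--Nirenberg inequalities the first question was answered by Dolbeault, Esteban and Loss \cite{DEL}, in a setting where the radial solution is explicit. For \eqref{H}, the ground state is known to be unique when $p$ is fixed and $\al$ is small \cite{Ka}, and the solution is known to be unique when $\al$ is fixed and $p$ is near $1$ \cite{AG}. These results do not reach the values at which the index changes, and the exact location of the transition is left open in \cite{Du}.

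Here we answer both questions, for ground states, at the end of the subcritical range opposite to the one studied in \cite{A1}. We write
\[
\e=\frac{N-2}2\,(p^*-p)\in(0,2),\qquad A_N=\frac{\Gamma(N/2)^2}{2\,\Gamma(N)} .
\]

\begin{theorem}\label{T1}
There is $\bar p=\bar p(N)<p^*$ such that for every $p\in(\bar p,p^*)$ there is a number $\al^*(p)>0$ with the following properties.
\begin{enumerate}[(i)]
\item If $0\le\al\le\al^*(p)$, then $m(u_\rad)=1$ and $u_\rad$ is the only ground state.
\item If $\al>\al^*(p)$, then $m(u_\rad)>1$ and the ground states are the rotations of a single nonradial, axially symmetric function.
\end{enumerate}
Moreover $\al^*(p)=2A_N^{\frac2{N-2}}\,\e^{\frac N{N-2}}\,(1+o(1))$ as $p\to p^*$.
\end{theorem}

The exponent $\bar p$ does not depend on $\al$. So the theorem follows the ground state all the way from the centre of the ball to the boundary; its profile is described in Proposition \ref{P:profile}. Our second result concerns all solutions, with no assumption on their energy or symmetry, and all subcritical exponents.

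\begin{theorem}\label{T2}
There is $c_N>0$ such that, if $1<p<p^*$ and $0\le\al\le c_N(p^*-p)$, then \eqref{H} has exactly one solution when $m(u_\rad)=1$, and exactly two solutions up to rotations when $m(u_\rad)>1$.
\end{theorem}

This region contains the curve $\al=\al^*(p)$ for $p$ near $p^*$. Hence for small weights the picture is complete.

\begin{corollary}\label{C}
There is $\bar\al=\bar\al(N)>0$ such that, for $0\le\al\le\bar\al$ and every $p\in(1,p^*)$, the ground state is unique up to rotations and the following are equivalent: $m(u_\rad)=1$; the ground state is radial; $u_\rad$ is the only solution of \eqref{H}.
\end{corollary}

We expect the conclusions of Theorem \ref{T1} to hold for all subcritical $p$, but we do not prove this. The case in which $p$ stays away from $p^*$ and $\al$ is not small is not covered, and neither is $N=2$.

The threshold $\e^{N/(N-2)}$ is smaller than the order $\e$ at which the energy of a bubble is usually expanded. We therefore use two exact identities of Pohozaev and Kazdan--Warner type \cite{KW} as reduced equations. After normalization they involve no cancellation, and a holomorphic Lyapunov--Schmidt reduction gives their convergence together with all derivatives. Uniformity in $\al$ comes from the M\"obius maps of the ball. In the hyperbolic metric, as in \cite{MS}, problem \eqref{H} becomes an equation for $\tu$ with weight $k$, where
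\begin{equation}\label{k}
\tu(x)=(1-|x|^2)^{\frac{N-2}2}u(x),\qquad k(r)=r^\al(1-r^2)^\e .
\end{equation}
The weight attains its maximum $k_*\le1$ at
\[
r_*=\sqrt{\al/(\al+2\e)},
\]
and symmetry breaks when $r_*$ reaches the width of the bubble.

Theorem \ref{T2} also needs a non-asymptotic substitute for the theorem of \cite{GNN}. Let $\varrho(x)=\log\frac{1+|x|}{1-|x|}$ be the hyperbolic distance from the origin.

\begin{theorem}\label{T3}
There is $C_0=C_0(N)$ such that, if $1<p<p^*$ and $C_0r_*\le1$, every solution of \eqref{H} satisfies $\tu(x)\le\tu(x')$ whenever $\varrho(x)\ge\varrho(x')+2C_0r_*$.
\end{theorem}

The proof moves hyperbolic planes, as in \cite{KP}. The new point is that the weight has the wrong monotonicity near the origin, which lies in every reflected half-space.

Section \ref{S2} collects the preliminary material. Theorem \ref{T1} is proved in Section \ref{S3}, and the other results in Section \ref{S4}.

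\section{Preliminary remarks on the conformal structure and on the limit problem}\label{S2}

We set $q=p+1$, $2^*=p^*+1$ and $\gamma=N(N-2)$. Solutions of \eqref{H} belong to $C^2(\overline B)$. When we deal with sequences we often drop the index $n$ and pass to subsequences without mention; constants never depend on $n$. Note that
\begin{equation}\label{k'}
\frac{k'(r)}{k(r)}=\frac{(\al+2\e)(r_*^2-r^2)}{r(1-r^2)},\qquad (\al+2\e)(1-r_*^2)=2\e .
\end{equation}

For $a\in[0,1)$ consider the M\"obius map of $B$ onto itself
\[
x=T_a(y)=ae_1+\frac{(1-a^2)(y+a|y|^2e_1)}{D(y)},\qquad D(y)=1+2ay_1+a^2|y|^2\ge(1-a|y|)^2 .
\]
Its conformal factor is $|T_a'|=\frac{1-a^2}{D}=\frac{1-|x|^2}{1-|y|^2}$, and
\begin{equation}\label{T}
|x|^2=\frac{|y+ae_1|^2}{D},\qquad |x|^2-a^2=\frac{(1-a^2)\big(2ay_1+(1+a^2)|y|^2\big)}{D}.
\end{equation}
The map $u\mapsto u_a=|T_a'|^{\frac{N-2}2}u\circ T_a$ preserves the Dirichlet integral. It transforms $|x|^\al u^q\,dx$ into $Ku_a^q\,dy$, and \eqref{H} into
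\begin{equation}\label{Ha}
-\Delta u_a=Ku_a^p,\qquad K(y)=k(|T_ay|)(1-|y|^2)^{-\e}.
\end{equation}

Let $v$ solve \eqref{Ha}, or a rescaled version of it in a ball $B_R$, and let $L=-\Delta-pKv^{p-1}$. For a conformal Killing field $X$ put
\[
\phi=X\cdot\nabla v+\tfrac{N-2}{2N}(\operatorname{div}X)v,\qquad h=X\cdot\nabla\log K+\tfrac\e N\operatorname{div}X .
\]
The conformal covariance of $\Delta$ and a direct computation give
\begin{equation}\label{phi}
L\phi=hKv^p,\qquad qKv^p\phi=\operatorname{div}(Kv^qX)-hKv^q .
\end{equation}
Here $Kv^p\in H^1$, because $N\ge3$. Green's formula for the pairs $(\phi,v)$ and $(\phi,\psi)$, where $\psi\in H^1_0$ solves $L\psi=0$, yields
\begin{equation}\label{Poh}
\frac2q\int hKv^q=\oint(X\cdot\nu)v_\nu^2,\qquad \int hKv^p\psi=\oint(X\cdot\nu)v_\nu\psi_\nu .
\end{equation}
The second identity is the linearization of the first. We use the dilation $X=y$ and, for $a=0$, the fields $X_j=(1+|x|^2)e_j-2x_jx$. These are tangent to $\partial B$ and have $h_j=x_j(\al|x|^{-2}-\al-2\e)$. Thus every solution of \eqref{H} satisfies
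\begin{equation}\label{KW}
\int_Bx_j\,\frac{r_*^2-|x|^2}{|x|^2}\,|x|^\al u^q=0 .
\end{equation}

\begin{lemma}\label{L:index}
If $m(u)=1$, then
\begin{equation}\label{ind}
(N-2)\,\al\int_B(|x|^{-2}-|x|^2)|x|^\al u^q\le2\e\int_B\big(N+(N-2)|x|^2\big)|x|^\al u^q .
\end{equation}
In particular $m(u_\rad)=1$ implies $\frac{(N-2)\al}{N+\al}\le(N-1)\e$.
\end{lemma}

\begin{proof}
Let $Q$ be the form associated with $L_u$, and let $\phi_j\in H^1_0(B)$ correspond to $X_j$. (For radial $u$ the same test functions appear in \cite{Du}.) We have $Q(u,u)<0$, and $Q(\phi_j,u)=0$ by \eqref{phi} and \eqref{KW}. Hence
\[
0\le Q(\phi_j,\phi_j)=-\frac1q\int_B(X_j\cdot\nabla h_j+h_j^2)|x|^\al u^q .
\]
Now \eqref{ind} follows from
\[
\sum_jX_j\cdot\nabla h_j=(N-2)\al(|x|^{-2}-|x|^2)-2\e\big(N+(N-2)|x|^2\big).
\]
Since $u_\rad$ is decreasing, the mean of $|x|^{-2}-|x|^2$ with respect to $|x|^\al u_\rad^q\,dx$ is at least its mean with respect to $|x|^\al dx$, which exceeds $4/(N+\al)$. This gives the last claim.
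\end{proof}

The limit problem is $-\Delta w=\gamma w^{p^*}$ in $\R^N$. It is solved by
\[
U(z)=(1+|z|^2)^{-\frac{N-2}2},\qquad U_{\mu,t}(z)=\mu^{-\frac{N-2}2}U\Big(\frac{z-te_1}\mu\Big).
\]
Put $I=\int U^{2^*}=A_N\Sp$. The Sobolev constant is $S=\gamma I^{2/N}$, and $\gamma\int U^{p^*}=(N-2)\Sp$. We use three classical facts.
\begin{enumerate}[(F1)]
\item $U$ is the only positive solution with $w(0)=\max w=1$ \cite{CGS}.
\item If $w_n\ge0$, $\int|\nabla w_n|^2=\gamma I$ and $\int w_n^{2^*}\to I$, then after translations and dilations $w_n\to U$ in $D^{1,2}(\R^N)$ \cite{Lions}.
\item The solutions of $-\Delta\phi=\gamma p^*U^{p^*-1}\phi$ with $|\phi|\le CU$ are spanned by the derivatives of $U$ with respect to dilations and translations \cite{Rey,BE}.
\end{enumerate}

In the ball $B_R$ we write $G_R=\gamma(-\Delta)^{-1}$ with Dirichlet conditions, and
\[
d(z)=1-\frac{|z|^2}{R^2},\qquad\omega=G_R[U^{p^*}]=U-U(R)\le C\,d\,U,\qquad\|w\|=\sup_{B_R}\frac{|w|}{\omega}.
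\]

\begin{lemma}\label{L:Green}
Let $R=R_n\to\infty$ and $|f_n|\le Cd^{-1/2}U^{p^*}$. Then $\|G_Rf_n\|$ is bounded. If moreover $f_n\to f$ a.e., then $\|G_R(f_n-f)\|\to0$, the functions $G_Rf_n$ converge in $C^1_\loc(\R^N)$ to the Newtonian potential of $\gamma f$, and
\[
R^{N-1}\partial_\nu G_Rf_n\to-\frac\gamma{\Sp}\int f\qquad\text{uniformly on }\partial B_R .
\]
\end{lemma}

\begin{proof}
For radial $F\ge0$, the quantity $-r^{N-1}(G_RF)'(r)$ is proportional to $\int_{B_r}F$. The integral of $d^{-1/2}U^{p^*}$ over $B_r$ is at most $C\int_{B_r}U^{p^*}$. For $M\ge1$, its integral over $B_r\setminus B_M$ is at most $CM^{-2}\int_{B_r}U^{p^*}$. This proves the bound, and shows that the part of $f_n$ or $f$ outside $B_M$ contributes at most $CM^{-2}$ to the norm.

On $B_M$ we have $f_n\to f$ in every $L^s$, $s<\infty$. The potential of $(f_n-f)1_{B_M}$ is therefore $o(1)$ on $B_{2M}$. It is harmonic outside $B_{2M}$, so it is $o(1)\,\omega$ everywhere. The other two limits follow from elliptic estimates and from the explicit Green and Poisson kernels, applied to $f1_{B_M}$.
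\end{proof}

\begin{lemma}\label{L:g}
We have $\int|z|^{-2}U^{2^*}=\frac N{N-2}I$ and $\int z_1|z|^{-2}U_{1,t}^{2^*}=I\,t\,g(t^2)$, where $g(0)=1$, $g>0$ and $g'<0$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
The first formula is a Beta integral. The smooth radial function $\Phi(\xi)=I^{-1}\int\log|z+\xi|\,U^{2^*}dz$ satisfies $\Phi'(t)=tg(t^2)$ and $\Delta\Phi=(N-2)I^{-1}|\cdot|^{-2}*U^{2^*}$. Hence $g(t^2)=\int_0^1\Delta\Phi(ste_1)s^{N-1}ds$, and $g(0)=1$. Both $|z|^{-2}$ and $U^{2^*}$ are superpositions of centred Gaussians with positive weights. So the same is true of $\Delta\Phi$ and of $g(t^2)$, which gives $g>0$ and $g'<0$.
\end{proof}

\section{Least energy solutions}\label{S3}

In this section $p=p_n\to p^*$, while $\al=\al_n\ge0$ is arbitrary. We set
\[
\delta=(A_N\e)^{\frac1{N-2}},\qquad\vt=\frac{\al}{2\e\delta^2}.
\]

\subsection{Asymptotic profile}

We call a sequence of solutions \emph{admissible} if
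\begin{equation}\label{ae}
\limsup k_*^{2/q}\,\mathcal R(u_n)\le S
\end{equation}
and, in addition, either $m(u_n)=1$ for all $n$ or $\al=o(\e)$.

\begin{lemma}\label{L:adm}
Ground states are admissible. Radial solutions are admissible if $\al=o(\e)$, and also if they have Morse index one.
\end{lemma}

\begin{proof}
Take $a=r_*$. For $y_1>0$ we have $|T_ay|\ge a$ and $D\le4$, so $K\ge4^{-\e}k_*$ in \eqref{Ha}. Testing with a fixed function supported in $B\cap\{y_1>0\}$, whose Sobolev quotient is arbitrarily close to $S$, gives \eqref{ae} for ground states. In the radial cases $\al\to0$, by assumption or by Lemma \ref{L:index}. It then suffices to use a fixed radial test function and $k_*\le1$.
\end{proof}

For $\la\in(0,1)$ and $R=1/\la$, every positive multiple of $u_a(\la z)$ solves
\begin{equation}\label{W}
-\Delta w=\gamma\kappa w^p\ \text{ in }B_R,\qquad w=0\ \text{ on }\partial B_R,
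\end{equation}
where $\kappa$ is a constant multiple of $k(|T_a(\la z)|)\,d^{-\e}$. Prescribing that constant determines $w$. We use two normalizations, both with $\la=\delta$:
\[
\text{(I)}\quad a=0,\ \ \kappa=|z|^\al;\qquad\qquad\text{(II)}\quad a=r_*,\ \ \kappa=\frac{k(|T_a(\delta z)|)}{k_*\,d^{\,\e}} .
\]

\begin{proposition}\label{P:profile}
Let $u_n$ be admissible, and rotated so that $\tu_n$ has a maximum point on the half-axis $\{se_1:s\ge0\}$. Along a subsequence $u_n$ is axially symmetric about $\R e_1$, and one of the following alternatives holds.
\begin{enumerate}[(I)]
\item $\al=o(\e)$, and in normalization {\rm(I)} we have $\|w_n-G_R[U_{1,t}^{p^*}]\|\to0$ for some $t\ge0$. If $t>0$, then $\vt\to1/g(t^2)$. If $t=0$ and $m(u_n)=1$, then $\limsup\vt\le1$.
\item $r_*/\delta\to\infty$, hence $\vt\to\infty$, and in normalization {\rm(II)} we have $\|w_n-G_R[U^{p^*}]\|\to0$.
\end{enumerate}
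For radial solutions {\rm(I)} holds with $t=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: convergence in energy.} Let $\hat u$ be the multiple of $u_n$ with $\int|\nabla\hat u|^2=\gamma I$, and let $J=k_*^{-1}\int|x|^\al\hat u^q$. By \eqref{ae}, $\liminf J\ge I$. Since $q=\e+2^*(1-\frac\e2)$, the H\"older and Hardy inequalities give
\[
J\le\int_B(1-|x|^2)^{-\e}\hat u^q\le C^\e\Big(\int_B\hat u^{2^*}\Big)^{1-\frac\e2}.
\]
Also $\int\hat u^{2^*}\le I$ by the Sobolev inequality. So $J$ and $\int\hat u^{2^*}$ both tend to $I$. By (F2) there are $\xi$ and $\ell$ such that $\ell^{\frac{N-2}2}\hat u(\xi+\ell z)\to U$ in $D^{1,2}(\R^N)$. As $\hat u$ vanishes outside $B$, we have $b=|\xi|<1$ and $\la=\ell/(1-b^2)\to0$.

Rotate for the moment so that $\xi=be_1$, and put $w(z)=\la^{\frac{N-2}2}\hat u_b(\la z)$. Locally $T_b(\la z)=\xi+\ell(z+O(\la))$, and $\int|\nabla w|^2=\gamma I$. Hence $w\to U$ in $D^{1,2}(\R^N)$. Moreover $w$ solves \eqref{W} with
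\begin{equation}\label{kap}
\kappa=\frac IJ\,\la^\e\,\frac{k(|T_b(\la z)|)}{k_*\,d^{\,\e}}\le(1+o(1))\Big(\frac\la d\Big)^\e .
\end{equation}
Passing to the limit in \eqref{W} shows that $\kappa\rightharpoonup1$ locally weakly-$*$. Together with \eqref{kap}, this gives $\kappa\to1$ in $L^1_\loc$ and $\la^\e\to1$.

\smallskip
\emph{Step 2: pointwise bounds.} We follow the idea of \cite{Han}. Hardy's inequality bounds $\int(\la w/d)^2$. By \eqref{kap} and H\"older's inequality,
\[
\int_E(\kappa w^{p-1})^{N/2}\le C\Big(\int_Ew^{2^*}\Big)^{1-\frac{N\e}4}\qquad\text{for every }E\subset B_R .
\]
Extend $w$ by zero and regard $\zeta=w/U$ as a function on the round sphere with metric $U^{4/(N-2)}dz^2$. There it is a weak subsolution of $-\Delta\zeta+\gamma\zeta=V\zeta$, where $V=\gamma\kappa w^{p-1}U^{1-p^*}$. By the last inequality the functions $V^{N/2}$ are equi-integrable on the sphere. The Brezis--Kato argument \cite{BK} then bounds $\zeta$ in every $L^s$, $s<\infty$.

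Since $R^\e\to1$, we have $U^p\le CU^{p^*}$ in $B_R$, so $V\le Cd^{-\e}\zeta^{p-1}$. Thus $V$ is bounded in $L^N$, and Moser's iteration gives $w\le CU$. Lemma \ref{L:Green} now applies to $\kappa w^p$ and gives
\begin{equation}\label{conv}
\|w-G_R[U^{p^*}]\|\to0,\qquad R^{N-1}w_\nu\to-(N-2),\qquad\kappa w^q\le Cd^2U^{2^*}.
\end{equation}
For the last bound we used $w\le C\omega$ and $q-\e\ge2$.

The function $\tu(T_b(\la z))$ is a multiple of $d^{\frac{N-2}2}w$. So every maximum point of $\tu$ lies within $o(\ell)$ of $\xi$. Steps 1 and 2 remain valid if $\xi$ is moved by $o(\ell)$, or if $\ell$ or $w$ is multiplied by a factor tending to $1$. Hence we may take for $\xi=be_1$ the maximum point in the statement. For radial solutions $b=0$.

\smallskip
\emph{Step 3: the case $b/\la\to t<\infty$.} Steps 1 and 2 can be repeated with $T_0$ in place of $T_b$ and $U_{1,t}$ in place of $U$. Now $\kappa$ is a multiple of $|z|^\al$ and tends to $1$, so $\al\to0$ and we may take $\kappa=|z|^\al$. Identity \eqref{Poh} with $X=z$ reads
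\begin{equation}\label{dil}
\frac{2\gamma}q\int(\e+z\cdot\nabla\log\kappa)\kappa w^q=R\oint w_\nu^2 .
\end{equation}
By \eqref{conv} it gives $\la^{N-2}\sim A_N(\al+\e)$. If $m(u_n)=1$, then \eqref{ind} gives
\[
(N-2)\,\al\,\la^{-2}\int|z|^{-2}U_{1,t}^{2^*}\le2N\e\,(I+o(1)).
\]
So in every case $\al=o(\e)$ and $\la\sim\delta$, and we may take $\la=\delta$. For $t=0$ the last inequality says that $\vt\le1+o(1)$, by Lemma \ref{L:g}. Identity \eqref{KW} becomes
\begin{equation}\label{KW1}
\int z_1\big(\vt|z|^{-2}-1-\vt\delta^2\big)\kappa w^q=0,
\end{equation}
where $\vt\delta^2=\al/(2\e)\to0$. For $t>0$ it gives $\vt g(t^2)\to1$. This is alternative (I).

\smallskip
\emph{Step 4: the case $b/\la\to\infty$.} Write $y=\la z$, $x=T_b(y)$ and $\beta=(b+|y|)/|y+be_1|$. We have $\beta\le5$ outside the ball $|y+be_1|<b/2$, and the integral of $(1+|z|^2)\beta U^{2^*}dz$ over that ball is $O((\la/b)^{N-2})$. So we may pass to the limit under the integral sign whenever the integrand is bounded by $C(1+|z|^2)\beta U^{2^*}$. By \eqref{T},
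\begin{equation}\label{bds}
\frac b{|x|}\le2\beta,\qquad\frac{\big||x|^2-b^2\big|}{(1-b^2)|x|}\le\frac{4\la|z|\beta}d .
\end{equation}
Define $H(z)=\dfrac{x_1(|x|^2-b^2)}{2\la(1-b^2)|x|^2}$. Pointwise, $H\to z_1$ and $bx_1/|x|^2\to1$. Identity \eqref{KW} can be written as
\begin{equation}\label{KW2}
(r_*^2-b^2)\int\frac{x_1}{|x|^2}\,\kappa w^q\,dz=2\la(1-b^2)\int H\kappa w^q\,dz .
\end{equation}
By \eqref{conv} and \eqref{bds}, the first integral is $(I+o(1))/b$ and the second tends to $\int z_1U^{2^*}=0$. Therefore $|r_*-b|\le|r_*^2-b^2|/b=o(\ell)$.

We may thus replace $b$ by $r_*$ and drop the factor $\la^\e I/J$ in \eqref{kap}. Then \eqref{k'} and \eqref{bds} give
\begin{equation}\label{grad}
|z\cdot\nabla\log\kappa|\le C\e\,\la^2|z|^2\beta\,d^{-2}.
\end{equation}
So \eqref{dil} yields $\la\sim\delta$. This is alternative (II); note that $\vt\ge r_*^2/\delta^2$.

\smallskip
\emph{Step 5: axial symmetry.} Put $t=0$ in case (II). Suppose that $w$ is not axially symmetric. After a rotation about the axis, it differs from its reflection $w'$ in the hyperplane $z_2=0$. The function $\phi_n=(w-w')/\|w-w'\|$ satisfies $\phi_n=G_R[V_n\phi_n]$, where $|V_n\phi_n|\le CU^{p^*}$ and $V_n\to p^*U_{1,t}^{p^*-1}$ a.e. By Lemma \ref{L:Green}, $\phi_n$ converges in $C^1_\loc$ to a solution $\phi$ of the linearized equation at $U_{1,t}$. The limit is nonzero, since otherwise $\|\phi_n\|\to0$. By (F3) it is a multiple of $\partial_2U_{1,t}$.

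The maximum point of $\tu$ corresponds to a point $z_n\to te_1$ of the axis at which $\partial_2w=\partial_2w'=0$. Hence $\partial_2\phi(te_1)=0$. This is impossible, because $\partial_{22}U(0)\ne0$.
\end{proof}

\subsection{Reduction to two equations}

We fix the parameters $p_n,\al_n$ and a number $t_0$ in one of the situations allowed by Proposition \ref{P:profile}:
\begin{itemize}
\item normalization (I), with $\al=o(\e)$, $\vt_n\to\vt_0\in[0,\infty]$, and either $t_0=0$, or $t_0>0$ and $\vt_0g(t_0^2)=1$;
\item normalization (II), with $r_*/\delta\to\infty$ and $t_0=0$.
\end{itemize}
We call \emph{transition case} the first one with $\vt_0=1$, which forces $t_0=0$. In that case $\vt$ is treated as a further complex variable near $1$, with $\al=2\e\delta^2\vt$.

In all cases $\kappa\to1$ a.e. and $|\kappa|\le Cd^{-\e}$; in normalization (II) the convergence follows from $\kappa(0)=1$ and \eqref{grad}. Let $\mathcal X_n$ be the Banach space of complex, continuous, axially symmetric functions on $\overline B_R$ with finite norm $\|\cdot\|$. Put $w_n^0=G_R[U_{1,t_0}^{p^*}]$, which is comparable with $\omega$.

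Choose real, axially symmetric $\Psi_0,\Psi_1\in C_c^\infty(\R^N)$ such that the functionals $\ell_i(\phi)=\int\Psi_i\phi$ form the dual basis of $\partial_\mu U_{\mu,t}$, $\partial_tU_{\mu,t}$ at $(1,t_0)$. If $t_0=0$, take $\Psi_0$ even and $\Psi_1$ odd in $z_1$. We consider the problem
\begin{equation}\label{LS}
w-G_R[\kappa w^p+c_0\Psi_0+c_1\Psi_1]=0,\qquad\ell_i(w)=\ell_i(U_{\mu,t})\quad(i=0,1).
\end{equation}

\begin{lemma}\label{L:LS}
There are $\eta>0$ and a complex neighbourhood of $(1,t_0)$ such that, for $n$ large and $(\mu,t)$ in that neighbourhood, \eqref{LS} has a unique solution $(W_n,c)\in\mathcal X_n\times\mathbb C^2$ with $\|W_n-w_n^0\|+|c|<\eta$. It is holomorphic in $(\mu,t)$, and also in $\vt$ in the transition case. For real parameters it is real, and $\|W_n-G_R[U_{\mu,t}^{p^*}]\|\to0$.
\end{lemma}

\begin{proof}
On a ball of fixed small radius about $w_n^0$ we have $\operatorname{Re}w\ge\omega/C$ and $|\kappa w^p|\le CU^{p^*}$. So the left-hand sides of \eqref{LS} define a holomorphic map $\mathcal M_n(w,c)$ with values in $\mathcal X_n\times\mathbb C^2$. It is bounded uniformly in $n$, and by Cauchy's estimates so are its derivatives on a smaller ball. By Lemma \ref{L:Green}, for real $(\mu,t)$ the pair $(G_R[U_{\mu,t}^{p^*}],0)$ solves \eqref{LS} up to an error $o(1)$. The lemma thus follows from the implicit function theorem, once we know that $D\mathcal M_n(w_n^0,0)$ has a uniformly bounded inverse.

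This operator is Fredholm of index zero. Suppose that $\|\phi_n\|+|c_n|=1$ and $D\mathcal M_n(w_n^0,0)(\phi_n,c_n)\to0$. By Lemma \ref{L:Green} and elliptic estimates, $(\phi_n,c_n)$ converges locally uniformly to a pair $(\phi,c)$ with $|\phi|\le CU$ and
\[
-\Delta\phi=\gamma\big(p^*U_{1,t_0}^{p^*-1}\phi+c_0\Psi_0+c_1\Psi_1\big),\qquad\ell_0(\phi)=\ell_1(\phi)=0 .
\]
Testing with $\partial_\mu U_{\mu,t}$ and $\partial_tU_{\mu,t}$ gives $c=0$, and then $\phi=0$ by (F3). Lemma \ref{L:Green} now gives $\|\phi_n\|\to0$, a contradiction.
\end{proof}

By \eqref{dil}, \eqref{KW1} and \eqref{KW2}, every solution of \eqref{W} is a zero of the functionals
\begin{align*}
F_0(w)&=\frac1\e\int(\e+z\cdot\nabla\log\kappa)\kappa w^q-\frac{qR}{2\gamma\e}\oint\big(\partial_\nu G_R[\kappa w^p]\big)^2,\\
F_1(w)&=\begin{cases}
\dfrac1{1+\vt}\displaystyle\int z_1\big(\vt|z|^{-2}-1-\vt\delta^2\big)\kappa w^q&\text{in normalization (I)},\\[8pt]
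\displaystyle\int H\kappa w^q\quad(b=r_*,\ \la=\delta)&\text{in normalization (II)}.
\end{cases}
\end{align*}
The functions $f_{i,n}=F_i(W_n)$ are holomorphic. They are uniformly bounded, by \eqref{bds}, \eqref{grad}, the bound $|\kappa W_n^q|\le Cd^2U^{2^*}$ and the relation $R^{2-N}=A_N\e$. At real points Lemmas \ref{L:Green}, \ref{L:g} and \ref{L:LS} give
\begin{equation}\label{lim}
f_{0,n}\to I(1-\mu^{N-2}),\qquad
f_{1,n}\to\begin{cases}
I\,t\,\dfrac{\vt_0\,\mu^{-2}g(t^2/\mu^2)-1}{1+\vt_0}&\text{in (I)},\\[6pt]
I\,t&\text{in (II)}.
\end{cases}
\end{equation}
For $\vt_0=\infty$ the fraction means $\mu^{-2}g(t^2/\mu^2)$, and in the transition case $\vt_0$ is replaced by the variable $\vt$. By Vitali's theorem the convergence is locally uniform, together with all derivatives.

\begin{proposition}\label{P:red}
Consider sequences $w_n\in\mathcal X_n$ of positive solutions of \eqref{W} with $\|w_n-w_n^0\|\to0$. The following statements hold for large $n$.
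\begin{enumerate}[(a)]
\item Outside the transition case, any two such sequences coincide. In normalization {\rm(I)}, the linearized operator at $w_n$ has no axially symmetric kernel.
\item In the transition case there are numbers $\vt_n^*\to1$, depending only on $p_n$, with the following properties. The radial solution has an axially symmetric kernel only if $\vt_n=\vt_n^*$. If $w_n$ is nonradial, then $\vt_n>\vt_n^*$, and $w_n$ is unique up to the reflection $z_1\mapsto-z_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $(\mu,t)\mapsto(\ell_0(U_{\mu,t}),\ell_1(U_{\mu,t}))$ is a local diffeomorphism at $(1,t_0)$. Hence $w_n=W_n(\mu_n,t_n)$, with $c=0$, for some real $(\mu_n,t_n)\to(1,t_0)$. This point is a zero of $f_n=(f_{0,n},f_{1,n})$.

In normalization (I), let $\psi\neq0$ be an axially symmetric element of the kernel at $w_n$. Then $D\mathcal M_n(w_n,0)(\psi,0)=(0,\ell_0(\psi),\ell_1(\psi))$. As $D\mathcal M_n$ is invertible, $\psi$ is a linear combination of $\partial_\mu W_n$ and $\partial_tW_n$. The second identity in \eqref{Poh} says that $DF_i(w_n)\psi=0$. So the Jacobian of $f_n$ in $(\mu,t)$ vanishes at $(\mu_n,t_n)$.

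Outside the transition case, the Jacobian of the limit \eqref{lim} at $(1,t_0)$ is nonzero; for $t_0>0$ this uses $g'<0$. So on a fixed neighbourhood $f_n$ is injective and has nonzero Jacobian. This proves (a).

In the transition case, uniqueness in Lemma \ref{L:LS} shows that $W_n(\mu,-t)$ is the reflection of $W_n(\mu,t)$. So $f_{0,n}$ is even and $f_{1,n}$ is odd in $t$. Near $(\mu,t,\vt)=(1,0,1)$ the equation $f_{0,n}=0$ has a unique solution $\mu=\mu_n(t^2,\vt)$. Along it
\[
f_{1,n}=t\,\Phi_n(t^2,\vt),\qquad\Phi_n(s,\vt)\to I\,\frac{\vt g(s)-1}{1+\vt}\quad\text{in }C^1 .
\]
Thus $\partial_\vt\Phi_n>0$ and $\partial_s\Phi_n<0$ on a fixed real neighbourhood of $(0,1)$, and $\Phi_n(0,\cdot)$ has a unique zero $\vt_n^*\to1$ there.

The radial solution is one of the sequences under consideration, by Lemma \ref{L:adm} and Proposition \ref{P:profile}. It has $t_n=0$, so it is the only one with $t_n=0$. The Jacobian at that point equals $\partial_\mu f_{0,n}\cdot\Phi_n(0,\vt_n)$, and vanishes only if $\vt_n=\vt_n^*$. A nonradial $w_n$ has $t_n\ne0$ and $\Phi_n(t_n^2,\vt_n)=0$. This forces $\vt_n>\vt_n^*$ and determines $t_n^2$.
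\end{proof}

\subsection{Computation of the threshold}

Let $\Lambda(\al)$ be the first eigenvalue of $L_{u_\rad}$ on functions of the form $\varphi(|x|)x_1$. The radial Morse index of $u_\rad$ is one, and the first eigenvalue increases with the degree of the spherical harmonic. Hence $m(u_\rad)=1$ if and only if $\Lambda(\al)\ge0$.

By uniqueness and compactness of radial minimizers, $\Lambda$ is continuous. Moreover $\Lambda(0)>0$: for $\al=0$ the function $-\partial_1u_\rad$ is a positive solution of the linearized equation in a half ball, and does not vanish on the hemisphere.

\begin{lemma}\label{L:thr}
For $p$ close to $p^*$, the function $\Lambda$ has exactly one zero $\al^*(p)$, and is negative after it. Moreover $\al^*(p)\sim2\e\delta^2$, and along any sequence $\al^*(p_n)=2\e\delta^2\vt_n^*$ for large $n$.
\end{lemma}

\begin{proof}
If $p_n\to p^*$ and $\Lambda(\al_n)\ge0$, then Lemma \ref{L:adm} and Proposition \ref{P:profile} give $\limsup\vt_n\le1$. So for $p$ near $p^*$ we have $\Lambda<0$ whenever $\vt\ge2$, and $\Lambda$ has a zero. If $\Lambda(\al_n)=0$, the radial solution has an axially symmetric kernel. By Proposition \ref{P:red}(a) this forces $\vt_n\to1$, and by (b) it forces $\vt_n=\vt_n^*$ for large $n$.
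\end{proof}

\begin{proposition}\label{P:class}
Let $u_n$ be an admissible sequence of nonradial solutions. Then $\al_n>\al^*(p_n)$ for large $n$. Two such sequences with the same parameters coincide up to rotations for large $n$.
\end{proposition}

\begin{proof}
It suffices to argue along subsequences with $\vt_n\to\vt_0$, to which Proposition \ref{P:profile} applies. If alternative (I) holds with $t=0$, it also holds for the radial solution. Since $u_n$ is nonradial, Proposition \ref{P:red}(a) then forces $\vt_0=1$. So exactly one of the following occurs:
\begin{itemize}
\item $\vt_0=1$, and (I) holds with $t=0$;
\item $1<\vt_0<\infty$, and (I) holds with the unique $t>0$ such that $\vt_0g(t^2)=1$;
\item $\vt_0=\infty$, and (II) holds.
\end{itemize}
In particular the alternative and the value of $t$ depend only on the parameters. The claims follow from Lemma \ref{L:thr} and Proposition \ref{P:red}, using (b) in the first case and (a) in the others. On axially symmetric functions the reflection $z_1\mapsto-z_1$ acts as a rotation.
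\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The statements about $m(u_\rad)$ and $\al^*$ are contained in Lemma \ref{L:thr}. Ground states are admissible along any sequence $(p_n,\al_n)$ with $p_n\to p^*$. By Propositions \ref{P:profile} and \ref{P:class} and an argument by contradiction, there is $\bar p<p^*$ with the following property: for $p>\bar p$, nonradial ground states exist only if $\al>\al^*(p)$, and they are axially symmetric and unique up to rotations. For $\al>\al^*(p)$ the radial solution is not a ground state, because its index exceeds one.
\end{proof}

\section{Arbitrary positive solutions}\label{S4}

To prove Theorem \ref{T2} we show that \emph{every} sequence of solutions with $\e\to0$ and $\al=o(\e)$ is admissible.

\subsection{Almost radial monotonicity}

In this subsection distances and balls refer to the metric $4|dx|^2/(1-|x|^2)^2$, in which \eqref{H} reads
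\[
P\tu:=-\Delta_{\mathbb H}\tu-\tfrac{N(N-2)}4\tu=\tfrac14k(|x|)\,\tu^p .
\]
A \emph{mirror} is a hyperbolic hyperplane not containing the origin $O$. We write $\Sigma$ for its side not containing $O$, and $\bar x$ for the reflection of $x$. We call the mirror \emph{good} if $\tu(\bar x)\ge\tu(x)$ in $\Sigma$. Up to a rotation, $\Sigma=T_a(B\cap\{y_1>0\})$ and the reflection is $y\mapsto\bar y=(-y_1,y_2,\dots,y_N)$.

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: distant mirrors are good.} By Hopf's lemma, $\tu=(1-|x|^2)^{N/2}e^{\chi}$ with $\chi$ Lipschitz on $\overline B$ in the Euclidean sense. Let $y_1>0$ and $\bar D=D(\bar y)\ge(1-a)^2$. Since $1\le D\le4$ and $|x-\bar x|=2(1-a^2)y_1/\sqrt{D\bar D}$, we get
\[
\log\frac{\tu(\bar x)}{\tu(x)}\ge\frac N2\log\frac D{\bar D}-C_u\frac{(1-a)y_1}{\sqrt{\bar D}},
\]
with $C_u$ depending on $u$. If $\bar D\ge1-a$, the right-hand side is at least $(\frac N2a-C_u\sqrt{1-a})\,y_1$. Otherwise it is at least $\frac N2|\log(1-a)|-C_u$. Both are positive for $a$ near $1$.

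\smallskip
\emph{Step 2: the source term.} Assume that $\rho>0$, $\rho\ge C_0r_*$, and that all mirrors at distance at least $\rho$ from $O$ are good. Fix one at distance $\rho$, and put $s=\min\{\rho,1\}\ge C_0r_*$. From now on $c,C$ depend only on $N$, and $C_0\ge1000$.

Let $B^-=\{x:|\bar x|<r_*\}$, a ball about $\bar O$ of radius less than $s/100$. Let $B^+$ be the ball of radius $s/100$ whose centre lies on the segment from $\bar O$ to $O$, at distance $s/2$ from $\bar O$. We claim that in $\Sigma$
\begin{equation}\label{src}
k(|\bar x|)-k(|x|)\ge c\,\e s^2\,1_{B^+}-\al\log\frac{r_*}{|\bar x|}\,1_{B^-}.
\end{equation}
\begin{itemize}
\item Outside $B^-$ we have $r_*\le|\bar x|\le|x|$, so the left-hand side is nonnegative.
\item In $B^-$ it is at least $k(|\bar x|)-k_*\ge k_*\big((|\bar x|/r_*)^\al-1\big)\ge-\al\log(r_*/|\bar x|)$.
\item In $B^+$ we have $\varrho(\bar x)\le0.51s$ and $\varrho(x)\ge1.49s$. Between these two values of $\varrho$, the Euclidean radius $r$ satisfies $r\ge2r_*$ and is comparable with $s$. There $k\ge c$, because $\al\le3\e r_*^2$, and $-k'/k\ge\e r$ by \eqref{k'}.
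\end{itemize}
This proves \eqref{src}.

Next we show that
\begin{equation}\label{ord}
\sup_{B^-}\tu\le\inf_{B^+}\tu .
\end{equation}
Let $x\in B^-$ and $x'\in B^+$, and write $\varrho=\varrho(x)$, $\varrho'=\varrho(x')$. In the hyperboloid model one sees that the distance $\rho'$ from $O$ to the bisector of $x$ and $x'$ satisfies
\[
\sinh\rho'=\frac{\sinh\frac{\varrho+\varrho'}2\,\sinh\frac{\varrho-\varrho'}2}{\sinh\frac{\operatorname{dist}(x,x')}2}\ge\sinh(1.7\rho)\,\frac{\sinh(0.24s)}{\sinh(0.26s)}>\sinh\rho .
\]
So the bisector is a good mirror, and $\tu(x)\le\tu(x')$.

\smallskip
\emph{Step 3: strict inequality.} Let $\mathcal G$ be the Green operator of $P$ in $\Sigma$, obtained conformally from that of $-\Delta$ in the half ball. The set $\Sigma$ contains the ball of radius $s$ about $\bar O$. Comparing with the Green functions of that ball and of the whole space, we find on $B^-$
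\[
\mathcal G\Big[\log\frac{r_*}{|\bar x|}\,1_{B^-}\Big]\le Cr_*^2,\qquad\mathcal G[1_{B^+}]\ge cs^2 .
\]
By the maximum principle, the first potential is at most $C(r_*/s)^2$ times the second in all of $\Sigma$. As the mirror is good,
\[
P\big(\tu(\bar x)-\tu(x)\big)\ge\tfrac14\big(k(|\bar x|)-k(|x|)\big)\tu(x)^p .
\]
Using \eqref{src}, \eqref{ord} and $\al\le3\e r_*^2$, we obtain
\[
\tu(\bar x)-\tu(x)\ge\e\,\inf_{B^+}\tu^p\,\Big(cs^2-C\frac{r_*^4}{s^2}\Big)\,\mathcal G[1_{B^+}] .
\]
The factor in parentheses is positive if $C_0$ is large enough.

In the variable $y$, this bounds $u_a(\bar y)-u_a(y)$ from below by the Green potential in the half ball of a nonnegative, nontrivial function. That potential, divided by $y_1$, is a positive superharmonic function in the unit ball of $\R^{N+2}$. So Hopf's lemma gives $u_a(\bar y)-u_a(y)\ge\eta\,y_1(1-|y|^2)$ for some $\eta>0$. The left-hand side vanishes on the boundary of the half ball, and depends continuously on the mirror in $C^2(\overline B)$. Hence all nearby mirrors are good.

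\smallskip
\emph{Step 4: conclusion.} Goodness is a closed condition, and the mirrors at a given distance from $O$ form a compact family. So all mirrors at distance at least $C_0r_*$ are good. If $\varrho(x)>\varrho(x')+2C_0r_*$, the triangle inequality shows that the bisector of $x$ and $x'$ is such a mirror. The case of equality follows by continuity.
\end{proof}

\subsection{Asymptotic profile of arbitrary solutions}

\begin{proposition}\label{P:all}
If $\e\to0$ and $\al=o(\e)$, every sequence of solutions of \eqref{H} is admissible.
\end{proposition}

\begin{proof}
Here $r_*\to0$, so Theorem \ref{T3} applies. Balls are Euclidean again.

\smallskip
\emph{Step 1: estimates away from the origin.} Let $\mathsf m=\min_{\overline B_{1/4}}u$. Comparison with the first eigenvalue of $B_{1/4}\setminus\overline B_{1/8}$ shows that $\mathsf m\le C$. By Green's representation, $\int_B|x|^\al u^p(1-|x|)\le C\mathsf m\le C$.

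Fix $s\in(\frac34,1)$ and let $\eta=\min_{\overline B_s}\tu$. Restricting the last integral to $2s-1<|x|<s$ gives $\eta^p\le C(1-s)^{\frac{N-2}2-\e}$. We fix $s$ so that $\eta^{p-1}\le\frac14$. By Theorem \ref{T3}, for large $n$ and $|x|\ge s'=\frac{1+s}2$ we have $\tu\le\eta$, and so
\[
|x|^\al u^{p-1}\le\tfrac14(1-|x|^2)^{-2}.
\]
The function $\chi=(1-|x|^2)^{1/2}$ satisfies $-\Delta\chi\ge(1-|x|^2)^{-2}\chi$. So the maximum of $u/\chi$ over $\{s'\le|x|<1\}$ is attained on $|x|=s'$.

For $r\le|x|\le s'$, Theorem \ref{T3} and superharmonicity give $u\le C\min_{\overline B_{r/2}}u\le C_r\mathsf m$. With elliptic estimates at the boundary we conclude that, for every fixed $r\in(0,\frac12)$ and large $n$,
\begin{equation}\label{out}
\sup_{|x|\ge r}u\le C_r\mathsf m\le C_r',\qquad|u_\nu|\le C\mathsf m\ \text{ on }\partial B .
\end{equation}

\smallskip
\emph{Step 2: blow-up.} We have $\|u\|_\infty^{p-1}\ge\la_1(B)$. Since the problem with $\al=0$ and $p=p^*$ has no solution, $\|u\|_\infty\to\infty$. By \eqref{out} a maximum point $x_n$ tends to $0$. Define $\la\to0$ and $w$ by
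\begin{equation}\label{blow}
\la^2\max\{|x_n|,\la\}^\al\,u(x_n)^{p-1}=\gamma,\qquad w(z)=\frac{u(x_n+\la z)}{u(x_n)} .
\end{equation}
Then $w\le1=w(0)$ and $-\Delta w=\gamma\kappa w^p$, where
\[
\kappa=\Big(\frac{|z-z_n|}{\max\{|z_n|,1\}}\Big)^\al,\qquad z_n=-x_n/\la .
\]
The weight $\kappa$ is locally bounded and tends to $1$ in $L^1_\loc$. By (F1), $w\to U$ in $C^1_\loc$.

\smallskip
\emph{Step 3: a sharp Harnack inequality.} We claim that for every $r\in(0,\frac14]$, writing $R'=r/\la$,
\begin{equation}\label{Har}
\limsup\,(R')^{N-2}\min_{|z|=R'}w\le1 .
\end{equation}
We use moving spheres with an auxiliary function, as in \cite{CL,LZ}. If \eqref{Har} fails, there are $\bar\tau\in(1,2)$ and $\eta>0$ with $w\ge(\bar\tau^{N-2}+\eta)|z|^{2-N}$ on $|z|=R'$. For $\tau\in[\frac12,\bar\tau]$ put
\[
z^\tau=\frac{\tau^2z}{|z|^2},\qquad w_\tau(z)=\Big(\frac\tau{|z|}\Big)^{N-2}w(z^\tau)\le\Big(\frac\tau{|z|}\Big)^{N-2}.
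\]
Call $\tau$ good if $w\ge w_\tau$ for $\tau\le|z|\le R'$. The Kelvin transform $U_\tau$ of $U$ satisfies $U>U_\tau$ in $|z|>\tau$ if $\tau<1$, with different normal derivatives on $|z|=\tau$. The opposite inequality holds if $\tau>1$. So $\bar\tau$ is not good for large $n$.

On the other hand $\frac12$ is good. On bounded sets this follows from the $C^1$ convergence. For $M\le|z|\le R'$, with $M$ large, it follows from $w\ge\frac34|z|^{2-N}$, which holds by superharmonicity. The good values form a closed set, so we reach a contradiction if we show that this set is open in $[\frac12,\bar\tau]$.

Let $\tau$ be good. The function $w_\tau$ solves $-\Delta w_\tau=\gamma\kappa_\tau w_\tau^p$ with $\kappa_\tau=(\tau/|z|)^{2\e}\kappa(z^\tau)$. Moreover
\[
\kappa-\kappa_\tau=\Big(1-\Big(\frac\tau{|z|}\Big)^{2\e}\Big)\kappa(z)+\Big(\frac\tau{|z|}\Big)^{2\e}\big(\kappa(z)-\kappa(z^\tau)\big).
\]
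Put $\Theta(z)=\log^+\frac{2+|z_n|}{|z-z_n|}$. Then $\kappa(z)-\kappa(z^\tau)\ge-C\al\Theta$, and therefore
\[
-\Delta(w-w_\tau)\ge\gamma(\kappa-\kappa_\tau)w_\tau^p\ge f:=c\,\e\,\kappa\,1_{\{3<|z|<4\}}-C\al\,\Theta\,|z|^{-N-1}.
\]
The means of $\Theta^{2N}$ over the annuli $\{s<|z|<2s\}$, $s\ge\frac12$, are bounded uniformly in $s$ and $n$.

Let $h$ be the Green potential of $f$ in $\{|z|>\tau\}$. The Kelvin transform turns it into a potential in $B_\tau$. The negative part of the transformed source is at most $C\al\,\Theta(y^\tau)/|y|$. This is $O(\al)$ in $L^{3N/4}(B_\tau)$, and also in $L^{2N}$ away from the origin, so its potential is at most $C\al(\tau-|y|)$. The potential of the positive part lies between $c\,\e(\tau-|y|)$ and $C\e$. Since $\al=o(\e)$, for large $n$
\[
c\,\e\,(|z|-\tau)|z|^{1-N}\le h\le C\e|z|^{2-N}.
\]
On $|z|=R'$ we have $w-w_\tau\ge\eta|z|^{2-N}\ge h$. So $w-w_\tau\ge h$ in the annulus. Thus $w-w_\tau$ is positive, with positive radial derivative on $|z|=\tau$, and nearby values of $\tau$ are good. This proves \eqref{Har}.

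\smallskip
\emph{Step 4: the energy.} For $|z|=r/\la$ and $|z'|\le r^2/\la$, the Green function of $B_{1/(2\la)}$ is at least $\frac{1-Cr}{(N-2)\Sp}|z|^{2-N}$. So for small $r$, \eqref{Har} gives
\[
\limsup\int_{|z|\le r^2/\la}\kappa w^p\le\frac1{1-Cr}\int U^{p^*}.
\]
It also gives $\mathsf m\le Cu(x_n)\la^{N-2}$. By \eqref{out} and $\kappa\le\la^{-\al}$, the region $|z|>r^2/\la$ contributes $O(\la^{2-2\e-\al})=o(1)$ to $\int\kappa w^p$. Hence $\kappa w^p\to U^{p^*}$ in $L^1(\R^N)$. Since $w\le1$, it follows that $\int\kappa w^q\to I$, that is
\[
\int_B|\nabla u|^2=\int_B|x|^\al u^q=u(x_n)^2\la^{N-2}\,\gamma\,(I+o(1)).
\]
Identity \eqref{Poh} with $X=x$, together with \eqref{out}, now gives $\e\la^{N-2}\le C\la^{2N-4}$. Thus $\la^{N-2}\ge c\,\e$, so that $\la^\e\to1$ and $\la^\al\to1$. By \eqref{blow}, $u(x_n)^2\la^{N-2}\to\gamma^{\frac{N-2}2}$. Therefore
\[
\mathcal R(u)=\Big(\int_B|\nabla u|^2\Big)^{1-\frac2q}\to\gamma I^{2/N}=S .
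\]
As $k_*\le1$, this proves \eqref{ae}.
\end{proof}

\subsection{Proof of the multiplicity result}

Away from $p^*$ a compactness argument is enough.

\begin{lemma}\label{L:sub}
If $\al_n\to0$ and $p_n\to p_0\in[1,p^*)$, then for large $n$ every solution of \eqref{H} is radial.
\end{lemma}

\begin{proof}
Suppose that $u_n$ is nonradial. If $\|u_n\|_\infty^{p_n-1}$ were unbounded, the scaling \eqref{blow} would produce a bounded positive solution of $-\Delta w=\gamma w^{p_0}$, either in $\R^N$ or in a half-space with zero boundary values. For $p_0>1$ there is no such solution, by \cite{GS1,GS2}. For $p_0=1$ there is none because the domain contains arbitrarily large balls.

So $u_n/\|u_n\|_\infty$ converges in $C^1(\overline B)$ to a positive solution of $-\Delta v=\mu v^{p_0}$, $\mu>0$, vanishing on $\partial B$. It is radial and decreasing \cite{GNN}. Some derivative $\psi_n$ of $u_n$ along a rotation field is nonzero. It lies in the kernel of $L_{u_n}$ and has zero spherical means. Normalized in $L^2$, it converges to a nonzero $\psi\in H^1_0(B)$ with zero spherical means and $-\Delta\psi=p_0\mu v^{p_0-1}\psi$.

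But $-v'$ is a positive solution of the equation for spherical harmonics of degree one, and $v'(1)\ne0$. So the operator $-\Delta-p_0\mu v^{p_0-1}$ is positive on all harmonics of degree at least one. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $m(u_\rad)>1$, a ground state is a nonradial solution. So if the theorem failed, there would be parameters with $\al_n/\e_n\to0$ for which one of the following holds: $m(u_\rad)=1$ and there is a nonradial solution, or there are two nonradial solutions which are not rotations of each other.

By Lemma \ref{L:sub}, $p_n\to p^*$. By Proposition \ref{P:all} these solutions are admissible. Proposition \ref{P:class} and Lemma \ref{L:thr} then exclude both possibilities.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Since $\al^*(p)=o(\e)$, we may enlarge $\bar p$ so that $\al^*(p)\le c_N(p^*-p)$ for $p>\bar p$. Put $\bar\al=c_N(p^*-\bar p)$. For $p\le\bar p$ everything follows from Theorem \ref{T2}. For $p>\bar p$, Theorem \ref{T1} gives the uniqueness of the ground state and the equivalence of the first two conditions. They hold exactly when $\al\le\al^*(p)$, and in that case Theorem \ref{T2} gives the third. The third condition clearly implies the second.
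\end{proof}

\begin{thebibliography}{99}
\bibitem{A1} A.L. Amadori, \emph{On the asymptotically linear H\'enon problem}, arXiv:1906.00433.
\bibitem{A2} A.L. Amadori, \emph{Global bifurcation for the H\'enon problem}, arXiv:1909.01321.
\bibitem{AG} A.L. Amadori, F. Gladiali, \emph{Bifurcation and symmetry breaking for the H\'enon equation}, Adv. Differential Equations 19 (2014).
\bibitem{BE} G. Bianchi, H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991).
\bibitem{BK} H. Brezis, T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979).
\bibitem{BW} J. Byeon, Z.-Q. Wang, \emph{On the H\'enon equation: asymptotic profile of ground states, I}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23 (2006).
\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989).
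\bibitem{CP} D. Cao, S. Peng, \emph{The asymptotic behaviour of the ground state solutions for H\'enon equation}, J. Math. Anal. Appl. 278 (2003).
\bibitem{CL} C.-C. Chen, C.-S. Lin, \emph{Estimates of the conformal scalar curvature equation via the method of moving planes}, Comm. Pure Appl. Math. 50 (1997).
\bibitem{DEL} J. Dolbeault, M.J. Esteban, M. Loss, \emph{Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces}, Invent. Math. 206 (2016).
\bibitem{Du} G. Du, \emph{Sufficient conditions for multiplicity and uniqueness of positive solutions of the H\'enon equation}, arXiv:2609.18039.
\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979).
\bibitem{GS1} B. Gidas, J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. 34 (1981).
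\bibitem{GS2} B. Gidas, J. Spruck, \emph{A priori bounds for positive solutions of nonlinear elliptic equations}, Comm. Partial Differential Equations 6 (1981).
\bibitem{Han} Z.-C. Han, \emph{Asymptotic approach to singular solutions for nonlinear elliptic equations involving critical Sobolev exponent}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 8 (1991).
\bibitem{Ka} R. Kajikiya, \emph{Non-radial least energy solutions of the generalized H\'enon equation}, J. Differential Equations 252 (2012).
\bibitem{KW} J.L. Kazdan, F.W. Warner, \emph{Scalar curvature and conformal deformation of Riemannian structure}, J. Differential Geom. 10 (1975).
\bibitem{KP} S. Kumaresan, J. Prajapat, \emph{Analogue of Gidas--Ni--Nirenberg result in hyperbolic space and sphere}, Rend. Istit. Mat. Univ. Trieste 30 (1998).
\bibitem{LZ} Y.Y. Li, L. Zhang, \emph{Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations}, J. Anal. Math. 90 (2003).
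\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, I}, Rev. Mat. Iberoamericana 1 (1985).
\bibitem{MS} G. Mancini, K. Sandeep, \emph{On a semilinear elliptic equation in $\mathbb H^n$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 7 (2008).
\bibitem{Ni} W.-M. Ni, \emph{A nonlinear Dirichlet problem on the unit ball and its applications}, Indiana Univ. Math. J. 31 (1982).
\bibitem{NN} W.-M. Ni, R.D. Nussbaum, \emph{Uniqueness and nonuniqueness for positive radial solutions of $\Delta u+f(u,r)=0$}, Comm. Pure Appl. Math. 38 (1985).
\bibitem{PS} A. Pistoia, E. Serra, \emph{Multi-peak solutions for the H\'enon equation with slightly subcritical growth}, Math. Z. 256 (2007).
\bibitem{Rey} O. Rey, \emph{The role of the Green's function in a non-linear elliptic equation involving the critical Sobolev exponent}, J. Funct. Anal. 89 (1990).
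\bibitem{SSW} D. Smets, J. Su, M. Willem, \emph{Non-radial ground states for the H\'enon equation}, Commun. Contemp. Math. 4 (2002).
\end{thebibliography}

\end{document}
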